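\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Id{\mathrm{Id}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\qc{\mathrm{qc}}
\newcommand\scal{\mathrm{scal}}
\newcommand\cof{\operatorname{cof}}
\newcommand\dist{\operatorname{dist}}
\newcommand\inte{\operatorname{int}}
\newcommand\calE{\mathcal E}
\newcommand\calF{\mathcal F}
\newcommand\calG{\mathcal G}
\newcommand\calH{\mathcal H}
\newcommand\calS{\mathcal S}
\newcommand\calT{\mathcal T}
\newcommand\calU{\mathcal U}
\newcommand\calW{\mathcal W}
\newcommand\mink{\mathfrak m}
\newcommand\dd{\mathrm d}
\newcommand\dx{\,\mathrm dx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
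\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Phase-field approximation of cohesive fracture\\[1mm]
in finite elasticity with determinant constraints}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}{0.85\textwidth}
We compute the $\Gamma$-limit of the vectorial cohesive phase-field model of Conti, Focardi and Iurlano for elastic densities that need not be finite, continuous, or of quadratic growth from above. The result covers neo-Hookean and Mooney--Rivlin materials and their anisotropic variants, both orientation-preserving and incompressible. The limit is a cohesive energy with a volume, a Cantor and a surface term. In general its volume density is not the quasiconvex envelope of the effective density, but its largest quasiconvex minorant of linear growth.
\end{minipage}
\end{center}

\tableofcontents

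\section{Introduction}

The stored energy $\int_\Omega\Psi(\nabla u)\dx$ of a rubber-like solid is commonly built from a density such as
\begin{equation}\label{e:MR}
\Psi(\xi)=\mu|\xi|^2+\alpha|\cof\xi|^q+G(\det\xi),\qquad \xi\in\R^{3\times3},
\end{equation}
see \cite{Ball77}. The function $G$ grows superlinearly. It equals $+\infty$ on $(-\infty,0]$, or on $\R\setminus\{1\}$ if the material is incompressible. The choice $\alpha=0$ gives the neo-Hookean model, and $q=2$ gives the Mooney--Rivlin model.

A cohesive crack carries an energy that depends on its opening $[u]$ and vanishes with it. This leads to functionals of the form
\begin{equation}\label{e:sharp}
\int_\Omega W(\nabla u)\dx+\int_\Omega W^\infty(\dd D^cu)+\int_{J_u}g([u],\nu_u)\,\dd\calH^{n-1}
\end{equation}
on generalized functions of bounded variation. In the spirit of Ambrosio and Tortorelli \cite{AT}, one approximates them with the help of a damage variable $v\in[0,1]$ by
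\begin{equation}\label{e:Feps}
\calF_\eps(u,v):=\int_\Omega\Big(f_\eps^2(v)\Psi(\nabla u)+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\dx,
\end{equation}
where, for a fixed $\ell>0$,
\[
f(s):=\frac{\ell s}{1-s},\qquad f_\eps(s):=1\wedge\eps^{1/2}f(s),\qquad f(1):=\infty .
\]

Conti, Focardi and Iurlano proved $\Gamma$-convergence of \eqref{e:Feps} to \eqref{e:sharp} for scalar $u$ in \cite{CFI16} and for vector-valued $u$ in \cite{CFI24}. In their theorem $W$ is the quasiconvex envelope $h^\qc$ of
\begin{equation}\label{e:h}
h:=\Psi\wedge\ell\Psi^{1/2}.
\end{equation}
Superlinear variants are studied in \cite{CFI25}. General degradation functions and damage potentials are treated by Alessi, Colasanto and Focardi \cite{ACF} in the scalar case, and by Colasanto \cite{Col} in the vectorial case. In all these works $\Psi$ is finite, continuous, and bounded above and below by the same power of $|\xi|$. This excludes \eqref{e:MR}. Determinant constraints have been handled in related problems, among them phase-field models of brittle fracture with cavitation \cite{HMX}, relaxation in Sobolev spaces \cite{CD,KRW}, and sharp-interface membranes \cite{MR}. We know of no earlier $\Gamma$-convergence result for \eqref{e:Feps} that allows them.

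In this paper we extend the theorem of \cite{CFI24} to such densities. The general statement is Theorem~\ref{t:main}. For \eqref{e:MR} with $\mu>0$, $\alpha\ge0$ and $1\le q<4$, it gives the limit
\begin{equation}\label{e:example}
\int_\Omega W(\nabla u)\dx+\ell\sqrt\mu\,|D^cu|(\Omega)+\int_{J_u}g_\scal\big(\sqrt\mu\,|[u]|\big)\,\dd\calH^{n-1}.
\end{equation}
Here $g_\scal$ is the cohesive law of \cite{CFI16}, and
\begin{equation}\label{e:WK}
W=\big(h\wedge K(1+|\cdot|)\big)^\qc\qquad\text{for all sufficiently large }K.
\end{equation}
The threshold $4$ cannot be raised: for incompressible materials with $\alpha>0$ and $q>4$ there is no cohesive limit (Remark~\ref{r:q4}).

The formula $W=h^\qc$ is false in this generality, even for smooth $\Psi$. If $n=2$ and $\Psi(\xi)=|\xi|^2+(\det\xi)^2$, then $h^\qc(\xi)\ge\ell|\det\xi|-\ell^2/4$, whereas $W$ grows linearly. Moreover, \eqref{e:example} is finite on all of $BV$. Thus the model does not pass incompressibility or preservation of orientation on to its limit.

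We now describe the proof. The lower bound follows by applying \cite{CFI24} to suitable minorants of $\Psi$. The difficulty lies in the upper bound, because truncations and cut-off interpolations violate the constraints. If $n\ge3$ and $\Psi$ grows quadratically on $\SL(n)$, the constraints can be relaxed at fixed $\eps$. This phenomenon is known from the work of Koumatos, Rindler and Wiedemann \cite{KRW}, and we derive what we need from Ball's cavitating maps \cite{Ball82}.

In the plane, or for Mooney--Rivlin materials, this relaxation is not available, since $2\times2$ minors are weakly continuous in $W^{1,2}$ in the sense of distributions. We then use two constructions. In the bulk, we open cavities along sets of codimension two and apply a variant of the Federer--Fleming projection \cite{FF} onto the edges of a lattice. This lowers the growth of the energy to linear, using only cracks of arbitrarily small area. Across a cohesive crack, we reduce the cell problem to a scalar one and complete a scalar competitor to a volume-preserving map. We then stretch this map transversally to the level sets of the competitor. The optimal profiles are not assumed to be one-dimensional.

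Section~\ref{s:model} contains the hypotheses, the main theorem and its application to standard materials. Section~\ref{s:dens} studies the limit densities. The lower and upper bounds are proved in Sections~\ref{s:lb} and~\ref{s:ub}, and Section~\ref{s:min} deals with minimizers.

\section{Model}\label{s:model}
\subsection{General definitions}

Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz boundary. We define $\calF_\eps$ by \eqref{e:Feps} on $W^{1,2}(\Omega;\R^m)\times W^{1,2}(\Omega;[0,1])$, and as $\infty$ elsewhere in $L^1(\Omega;\R^{m+1})$. We use the convention $0\cdot\infty=0$. Thus the constraints encoded in $\Psi$ hold almost everywhere on $\{v>0\}$, and completely broken material stores no energy. We set
\[
M_\eps(v;A):=\int_A\Big(\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\dx,
\]
and note that $M_\eps(v_1\wedge v_2;A)\le M_\eps(v_1;A)+M_\eps(v_2;A)$.

Throughout, $\Psi:\R^{m\times n}\to[0,\infty]$ is a Borel function such that
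\begin{equation}\label{e:standing}
\Psi(\xi)\ge\frac1c|\xi|^2-c,\qquad\text{and}\qquad
\Psi_\infty:=\Gamma\text{-}\lim_{t\to\infty}\frac{\Psi(t\,\cdot)}{t^2}\ \text{ exists}.
\end{equation}
The second condition means that $\liminf_j\Psi(t_j\eta_j)/t_j^2\ge\Psi_\infty(\xi)$ whenever $t_j\to\infty$ and $\eta_j\to\xi$, and that $\Psi(t\eta_t)/t^2\to\Psi_\infty(\xi)$ for some $\eta_t\to\xi$. The function $\Psi_\infty$ is positively $2$-homogeneous and may take the value $\infty$.

We call $\Psi$ \emph{regular} if it satisfies the hypotheses of \cite{CFI24}. That is, in addition $\Psi$ is continuous, $\Psi(\xi)\le c(1+|\xi|^2)$, and $\Psi(t\xi)/t^2$ converges uniformly for $|\xi|=1$.

Let $\Lambda$ be the cone of matrices of rank at most one. For $n\ge2$, $a\in S^{n-1}$ and $t\ge1$, let
\[
D^a_t:=t\,a\otimes a+t^{-1/(n-1)}(\Id-a\otimes a)\in\SL(n)
\]
be the volume-preserving uniaxial extension in direction $a$. We assume that one of the following two conditions holds.
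\begin{itemize}
\item[(A)] The bound $\Psi(\xi)\le c(1+|\xi|^2)$ holds for all $\xi$; or $m=n\ge3$ and it holds for all $\xi\in\SL(n)$.
\item[(B)] We have $m=n\ge2$ and:
\begin{itemize}
\item[(B1)] $\Psi(\xi)\le c(|\xi|^2+|\cof\xi|^q)$ on $\SL(n)$, where $q=2$ if $n=2$ and $2\le q<4$ if $n\ge3$. If $\det\xi=0$, then $\Psi(\xi)\ge\liminf_{\eta\to\xi,\,\det\eta\ne0}\Psi(\eta)$.
\item[(B2)] The restriction of $\Psi_\infty$ to $\Lambda$ is continuous. For all $\xi\in\SL(n)$ and $a\in S^{n-1}$ one has $\Psi(D_t^a\xi)/t^2\to\Psi_\infty(a\otimes\xi^Ta)$ as $t\to\infty$.
\item[(B3)] $\Psi_\infty(a\otimes\xi^Ta)\le\Psi_\infty(\xi)$ for all $\xi$ and all $a\in S^{n-1}$.
\end{itemize}
\end{itemize}

We next define the limit densities. Let $h$ be as in \eqref{e:h}. Let $\calW$ be the set of quasiconvex functions $\phi$ such that $0\le\phi\le h$ and $\phi(\xi)\le C_\phi(1+|\xi|)$ for some constant $C_\phi$. We set
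\begin{equation}\label{e:W}
W(\xi):=\sup_{\phi\in\calW}\phi(\xi),\qquad W^\infty(\xi):=\limsup_{t\to\infty}\frac{W(t\xi)}t.
\end{equation}
Quasiconvex minorants of linear growth were used by Kristensen \cite{Kri} to prove lower semicontinuity results.

Let $\calS$ be the set of continuous, positively $2$-homogeneous functions $\Phi:\R^{m\times n}\to[0,\infty)$ with $0<\Phi\le\Psi_\infty$ away from the origin. Fix a mollifier $\varphi_1\in C_c^\infty(B_1)$. For each $\nu\in S^{n-1}$ fix a unit cube $Q^\nu$ centered at $0$ with a face orthogonal to $\nu$. Let $\calU^T_{z,\nu}$ be the set of $(u,v)\in W^{1,2}(TQ^\nu;\R^m\times[0,1])$ such that
\[
u=(z\chi_{\{x\cdot\nu>0\}})*\varphi_1,\qquad v=\chi_{\{|x\cdot\nu|\ge2\}}*\varphi_1\qquad\text{on }\partial(TQ^\nu).
\]
For $\Phi\in\calS$ we define
\begin{equation}\label{e:gPhi}
g_\Phi(z,\nu):=\lim_{T\to\infty}\ \inf_{\calU^T_{z,\nu}}\frac1{T^{n-1}}\Big(\int_{TQ^\nu}f^2(v)\Phi(\nabla u)\dx+M_1(v;TQ^\nu)\Big).
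\end{equation}
The limit exists by \cite[Proposition~3.3]{CFI24}. Finally,
\[
g:=\sup_{\Phi\in\calS}g_\Phi .
\]
We let $\calF_0(u,v)$ be the expression \eqref{e:sharp} if $u\in(GBV\cap L^1(\Omega))^m$ and $v=1$ a.e., and $\infty$ otherwise. For $D^cu$ in this space see \cite[Section~4.1]{CFI24}. The same functional with $g_\Phi$ in place of $g$ is denoted by $\calF_0^\Phi$.

\begin{theorem}\label{t:main}
Assume \eqref{e:standing} and either {\rm(A)} or {\rm(B)}. Then $W\in\calW$, $g=g_\Phi$ for some $\Phi\in\calS$, and
\[
\Gamma(L^1)\text{-}\lim_{\eps\to0}\calF_\eps=\calF_0\qquad\text{on }L^1(\Omega;\R^{m+1}).
\]
If $u\in L^2(\Omega;\R^m)$, there is a recovery sequence with $u_\eps\to u$ in $L^2$.
\end{theorem}

\begin{remark}\rm
A regular density satisfies (A), and then $W=h^\qc$ and $g=g_{\Psi_\infty}$. Hence Theorem~\ref{t:main} contains \cite[Theorem~2.1]{CFI24}.

Under (A) our recovery sequences satisfy $\Psi(\nabla u_\eps)\in L^1(\Omega)$, so the convention $0\cdot\infty=0$ in \eqref{e:Feps} plays no role. Under (B) we do use it when $\Psi$ is not finite. We do not know whether (B3) can be removed.
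\end{remark}

The proof relies on the regular case, in the following form. We write $g_\scal$ for \eqref{e:gPhi} with $m=n=1$ and $\Phi(\xi)=\xi^2$.

\begin{theorem}[Conti--Focardi--Iurlano]\label{t:CFI}
Let $\Psi$ be regular.
\begin{enumerate}
\item[(i)] The conclusions of Theorem~\ref{t:main} hold, with $W=h^\qc$ and $g=g_{\Psi_\infty}$.
\item[(ii)] If $\calF_0(u,1)<\infty$, there are $u_k\in BV\cap L^\infty(\Omega;\R^m)$ with $|u_k|\le|u|$, $u_k\to u$ a.e., and $\calF_0(u_k,1)\to\calF_0(u,1)$.
\item[(iii)] The function $g$ is continuous, and $\frac1C(|z|\wedge1)\le g(z,\nu)\le C(|z|\wedge1)$. If $\Psi_\infty(\xi)=|\xi|^2$, then $g(z,\nu)=g_\scal(|z|)$.
\item[(iv)] If $\calF_\eps(u_\eps,v_\eps)+\|u_\eps\|_{L^1}$ is bounded as $\eps\to0$, then $v_\eps\to1$ in $L^1$ and a subsequence of $u_\eps$ converges a.e.
\end{enumerate}
\end{theorem}

In \cite{CFI24}, item (i) is Theorem~2.1 together with Proposition~3.3 and Step~1 of the proof of Corollary~6.2. Item (ii) is Proposition~4.8. Item (iii) consists of Lemmas~3.7 and~3.8 and Corollary~3.5, and (iv) is Theorem~6.1.

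\paragraph{Notation.}
We write $|A|$ for the Lebesgue measure of a set $A$. A \emph{polyhedron} is a finite union of closed $n$-simplices. A map is \emph{piecewise affine} if it is continuous and affine on each simplex of a finite triangulation. For $m=n$, such a map is \emph{nondegenerate} if all its gradients are invertible; their determinants may have either sign.

\subsection{Standard materials}

\begin{corollary}\label{c:materials}
Let $m=n\in\{2,3\}$ and
\[
\Psi(\xi)=\Psi_0(\xi)+\alpha|\cof\xi|^q+G(\det\xi)\ge0,
\]
where $\alpha\ge0$, $1\le q<4$, and $\alpha=0$ if $n=2$. Assume that $\Psi_0$ is regular and that $\Psi_0(O\xi)=\Psi_0(\xi)$ for $O\in\SO(n)$. Assume that $G:\R\to(-\infty,\infty]$ is Borel and bounded below, with
\[
G(1)<\infty,\qquad\lim_{|d|\to\infty}\frac{G(d)}{|d|}=\infty,\qquad G(0)\ge\liminf_{d\to0,\,d\ne0}G(d).
\]
Then Theorem~\ref{t:main} applies. If $(\Psi_0)_\infty(\xi)=\mu|\xi|^2$, the limit is \eqref{e:example}.
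\end{corollary}

\begin{proof}
Every singular matrix $\xi$ is a limit of matrices $\eta_t$ with $t\eta_t\in\SL(n)$. To see this, replace its vanishing singular values by small numbers of equal modulus and suitable signs. If $n=3$ and $\xi\in\Lambda$, then $|\cof(t\eta_t)|=O(t^{1/2})$.

Suppose that $n=3$, and that $\alpha=0$ or $q=1$. Then \eqref{e:standing} holds with $\Psi_\infty=(\Psi_0)_\infty+\alpha|\cof|$ on singular matrices and $\Psi_\infty=\infty$ elsewhere. Condition (A) is satisfied.

In the remaining cases $\Psi$ is superlinear in the $2\times2$ minors. Hence \eqref{e:standing} holds with $\Psi_\infty=(\Psi_0)_\infty$ on $\Lambda$ and $\Psi_\infty=\infty$ elsewhere. Condition (B1) follows from the assumptions on $G$. Condition (B2) holds because $|\cof(D^a_t\xi)|^q=O(t^{q/2})=o(t^2)$ for $n=3$. It suffices to check (B3) for $\xi=b\otimes p$ with $|b|=1$, and there frame indifference gives
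\[
\Psi_\infty(a\otimes\xi^Ta)=(a\cdot b)^2\Psi_\infty(\xi)\le\Psi_\infty(\xi).
\]

If $(\Psi_0)_\infty=\mu|\cdot|^2$, then (B) holds in all cases. Proposition~\ref{p:scalar} below gives $g=g_{\mu|\cdot|^2}$, which equals $g_\scal(\sqrt\mu|z|)$ by scaling and Theorem~\ref{t:CFI}(iii). For every $\delta\in(0,1)$ the convex function $((1-\delta)\ell\sqrt\mu|\xi|-C_\delta)_+$ belongs to $\calW$ if $C_\delta$ is large. Thus $W^\infty\ge\ell\sqrt\mu|\cdot|$, and equality holds on $\Lambda$ by Proposition~\ref{p:W}. Alberti's rank-one theorem \cite{Alb} then identifies the Cantor term.
\end{proof}

\begin{remark}\label{r:q4}\rm
Let $n=3$, $\alpha>0$, $q>4$, and $G=\infty$ on $\R\setminus\{1\}$. If $\xi\in\SL(3)$ has singular values $\lambda_1\ge\lambda_2\ge\lambda_3$, then $|\cof\xi|\ge\lambda_1\lambda_2\ge\lambda_1^{1/2}$. Hence $\Psi\ge(K|\xi|^2-C_K)_+$ for every $K$. We apply Theorem~\ref{t:CFI}(i),(iii) to these minorants and let $K\to\infty$. This shows that the lower $\Gamma$-limit is at least $\calH^2(J_u)/C$, however small the opening. The endpoint $q=4$ is left open.
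\end{remark}

\section{Energy densities of the limit}\label{s:dens}
From now on the hypotheses of Theorem~\ref{t:main} are in force.

\subsection{Volume and Cantor densities}

We first observe that
\begin{equation}\label{e:rankone}
\Psi_\infty(A)\le C|A|^2\qquad\text{for all }A\in\Lambda.
\end{equation}
This is clear if $\Psi$ has quadratic growth. Otherwise let $A=a\otimes p$ with unit vectors $a,p$, and take $O\in\SO(n)$ with $O^Ta=p$. Then $D^a_tO/t\to A$. Moreover $\Psi(D_t^aO)\le Ct^2$; in case (B) this follows from $|\cof D_t^a|\le Ct^{1/(n-1)}$ and $q\le2(n-1)$.

\begin{lemma}\label{l:minor}
For every $\Phi\in\calS$ and $\delta\in(0,1)$ there is $C$ such that $\Psi\ge(1-\delta)\Phi-C$.
\end{lemma}
\begin{proof}
Otherwise there are $\xi_j$ with $\Psi(\xi_j)<(1-\delta)\Phi(\xi_j)-j$. Then $|\xi_j|\to\infty$, and a limit point $\xi$ of $\xi_j/|\xi_j|$ satisfies $\Psi_\infty(\xi)\le(1-\delta)\Phi(\xi)<\Phi(\xi)$. This contradicts $\Phi\in\calS$.
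\end{proof}

\begin{proposition}\label{p:W}
The function $W$ belongs to $\calW$ and satisfies \eqref{e:WK}. Moreover $(W^\infty/\ell)^2\in\calS$, the quotients $W(t\xi)/t$ converge to $W^\infty(\xi)$ locally uniformly, and
\begin{equation}\label{e:Wsub}
W(\xi+A)\le W(\xi)+W^\infty(A)\qquad\text{for all }\xi\in\R^{m\times n},\ A\in\Lambda.
\end{equation}
\end{proposition}
\begin{proof}
Each $\phi\in\calW$ is rank-one convex with linear growth, hence Lipschitz. Define $\phi^\infty$ as in \eqref{e:W}. If $\eta_t\to\xi$ and $\Psi(t\eta_t)/t^2\to\Psi_\infty(\xi)$, then
\begin{equation}\label{e:phiinf}
\phi^\infty(\xi)=\limsup_{t\to\infty}\frac{\phi(t\eta_t)}t\le\ell\Psi_\infty^{1/2}(\xi).
\end{equation}
For $A\in\Lambda$, convexity of $t\mapsto\phi(\xi+tA)$ gives $\phi(\xi+A)-\phi(\xi)\le\phi^\infty(A)$. By \eqref{e:rankone} and \eqref{e:phiinf}, the elements of $\calW$ therefore have a common Lipschitz constant. Since $h$ is finite somewhere, $W$ is finite, Lipschitz and quasiconvex. Thus $W\in\calW$, and \eqref{e:WK} and \eqref{e:Wsub} follow.

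From $h\ge\ell\Psi^{1/2}-\ell^2/4$ we get $W(\xi)\ge|\xi|/C-C$. Together with \eqref{e:phiinf} this gives $(W^\infty/\ell)^2\in\calS$. Lemma~\ref{l:minor} now yields $h\ge((1-\delta)W^\infty-C_\delta)_+$ for every $\delta\in(0,1)$. By Fatou's lemma $W^\infty$ is quasiconvex, so the right-hand side belongs to $\calW$ and lies below $W$. Hence $W(t\xi)/t\to W^\infty(\xi)$. The convergence is locally uniform because the quotients are equi-Lipschitz.
\end{proof}

\subsection{Surface density}

Under (B) the cell problem is scalar. The projection onto the direction of the jump used here also appears in \cite[Corollary~3.5]{CFI24}; see \cite{Col} for a related reduction.

\begin{proposition}\label{p:scalar}
Assume {\rm(B)}. There is $\Phi_*\in\calS$ with $\Phi_*(\xi)\ge\Psi_\infty(a\otimes\xi^Ta)$ for all $\xi$ and all $a\in S^{n-1}$. For any such $\Phi_*$ one has $g=g_{\Phi_*}$. If $z=sa$ with $s\ge0$ and $|a|=1$, then
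\begin{equation}\label{e:scalar}
g(z,\nu)=\lim_{T\to\infty}\inf\frac1{T^{n-1}}\Big(\int_{TQ^\nu}f^2(v)\Psi_\infty(a\otimes\nabla w)\dx+M_1(v;TQ^\nu)\Big),
\end{equation}
where the infimum runs over scalar functions $w,v$ with $(wa,v)\in\calU^T_{z,\nu}$.
\end{proposition}
\begin{proof}
By (B2) and (B3) one may take $\Phi_*(\xi):=\frac1c|\xi|^2\vee\max_{|a|=1}\Psi_\infty(a\otimes\xi^Ta)$.

Fix $T$. For every $\Phi\in\calS$ the infimum in \eqref{e:gPhi} is at most the one in \eqref{e:scalar}, since $\Phi\le\Psi_\infty$. Conversely, let $(u,v)\in\calU^T_{z,\nu}$ and $w:=a\cdot u$. Then $(wa,v)\in\calU^T_{z,\nu}$ and $\Psi_\infty(a\otimes\nabla w)\le\Phi_*(\nabla u)$. So the two infima agree for $\Phi=\Phi_*$.
\end{proof}

\section{Lower bound}\label{s:lb}

\begin{proposition}\label{p:lb}
For every $\Phi\in\calS$ there is a regular density $\Psi^\flat\le\Psi$ whose phase-field functionals $\Gamma$-converge to $\calF_0^{\Phi'}$, where $\Phi':=\Phi\vee(W^\infty/\ell)^2\in\calS$. In particular,
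\[
\Gamma(L^1)\text{-}\liminf_{\eps\to0}\calF_\eps\ge\calF_0^\Phi.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{l:minor} there are $C_j\ge j$ with $\Psi\ge(1-1/j)\Phi-C_j$. Set
\[
\Psi^\flat:=W\vee(W/\ell)^2\vee\sup_{j\ge2}\big((1-1/j)\Phi-C_j\big).
\]
Locally only finitely many terms matter, so $\Psi^\flat$ is continuous. By Proposition~\ref{p:W} it is regular, with $\Psi^\flat_\infty=\Phi'$.

The inverse of the increasing function $s\mapsto s\wedge\ell s^{1/2}$ is $r\mapsto r\vee(r/\ell)^2$. Hence $W\le h$ implies $\Psi^\flat\le\Psi$. For the same reason $h^\flat:=\Psi^\flat\wedge\ell(\Psi^\flat)^{1/2}$ satisfies $W\le h^\flat\le h$. Since $W$ is quasiconvex and $(h^\flat)^\qc\in\calW$, we obtain $(h^\flat)^\qc=W$. Theorem~\ref{t:CFI}(i) concludes the proof.
\end{proof}

\section{Upper bound}\label{s:ub}

\subsection{Cavities and triangulations}

We use the radial cavitating maps of \cite{Ball82}, with a polytope in place of a ball and with either sign of the determinant.

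\begin{lemma}\label{l:cav}
Let $K\subset\R^k$ be a compact convex polytope with $0\in\inte K$ and gauge function $r$. For $|d|\ge1$ set
\[
\gamma(x):=\rho(r(x))\frac{x}{r(x)},\qquad\rho(r):=\Big(1+\frac{r^k-1}d\Big)^{1/k}.
\]
Then $\gamma$ is bounded and locally Lipschitz on $K\setminus\{0\}$, and $\gamma(x)=x$ on $\partial K$. Moreover,
\[
\det\nabla\gamma=1/d,\qquad|\nabla\gamma|\le C/r\qquad\text{a.e. in }K.
\]
The constant does not depend on $d$ and is invariant under dilations of $K$.
\end{lemma}
\begin{proof}
For $0<r\le1$ one has $r\le\rho\le2$ and $\rho'=(r/\rho)^{k-1}/d$, so $|\rho'|\le1$. The claims follow from
$\nabla\gamma=\frac\rho r\Id+(\rho'-\frac\rho r)\frac xr\otimes\nabla r$ and $x\cdot\nabla r=r$.
\end{proof}

Let $u:\R^n\to\R^n$ be affine, with $d:=\det\nabla u$ and $|d|\ge1$. To \emph{cavitate} $u$ on a simplex means to replace it there by $u\circ\gamma$, with the barycenter as origin. The new map has the same boundary values and has determinant $1$.

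\begin{lemma}\label{l:ext}
Let $u$ be nondegenerate and piecewise affine on a polyhedron $P$. There are a finite set $\Sigma\subset\inte P$ and a bounded map $y$, locally Lipschitz on $P\setminus\Sigma$, with $y=u$ on $\partial P$ and $\det\nabla y=1$ a.e.
\end{lemma}
\begin{proof}
It suffices to treat one simplex, with barycenter $0$ and $\nabla u=\xi$. On the cone over a facet $F$ the gauge is $r(x)=p_F\cdot x$, with $p_F\ne0$. For $\beta\in\R^n$, the map $u+(1-r)\xi\beta$ has the same boundary values as $u$. Its determinant on that cone is $(1-p_F\cdot\beta)\det\xi$. We choose $\beta$ so that all these numbers have modulus at least $1$, and cavitate on each cone.
\end{proof}

\begin{lemma}\label{l:generic}
Consider a triangulated polyhedron.
\begin{enumerate}
\item[(i)] Prescribe values in $\R^n$ at some nodes, so that those belonging to any one simplex are affinely independent. Then the interpolant is nondegenerate for a dense set of values at the other nodes.
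\item[(ii)] Let $u$ be continuous, affine on each simplex, and injective on each simplex of a subcomplex $K$. Then $u$ is a $W^{1,\infty}$ limit of nondegenerate piecewise affine maps that equal $u$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), each determinant is a nonzero polynomial in the free values. For (ii), pass to the barycentric subdivision. The vertices of a new simplex that lie in $K$ belong to a single simplex of $K$, so (i) applies.
\end{proof}

Given a basis $b_1,\dots,b_n$ of $\R^n$, write $x=\sum_ix_ib_i$. The hyperplanes $lx_i\in\Z$ and $l(x_i-x_j)\in\Z$, $i\neq j$, cut $\R^n$ into the Freudenthal triangulation $\calT_l$. Its elements are translates of $n!$ fixed simplices scaled by $1/l$, and $\calT_{kl}$ refines $\calT_k$. Up to translation, every simplex belongs to $\calT_1$ for some basis. A \emph{grid polyhedron} is a finite union of simplices of some $\calT_l$. A \emph{grid map} is a continuous map that is affine on the simplices of some $\calT_l$.

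\subsection{Relaxation at fixed $\eps$ under (A)}

\begin{proposition}\label{p:ubA}
Assume {\rm(A)}. There is $\Phi_*\in\calS$ with $\Gamma(L^1)\text{-}\limsup\calF_\eps\le\calF_0^{\Phi_*}$. For $u\in L^2$ this bound is achieved with $u_\eps\to u$ in $L^2$.
\end{proposition}
\begin{proof}
As in \cite{BM,Fon}, consider
\[
\widehat\Psi(\xi):=\inf\Big\{\int_{(0,1)^n}\Psi(\xi+\nabla\varphi)\dx:\varphi\in W^{1,2}_0((0,1)^n;\R^m)\Big\}.
\]
Then $(\frac1c|\xi|^2-c)_+\le\widehat\Psi\le\Psi$. By Vitali's covering theorem, the cube may be replaced by the interior of any polyhedron $P$, with the integral replaced by an average. Inserting rescaled test functions in each affine piece gives
\begin{equation}\label{e:hatqc}
|P|\,\widehat\Psi(\xi)\le\int_P\widehat\Psi(\xi+\nabla\varphi)\dx
\end{equation}
for piecewise affine $\varphi$ vanishing on $\partial P$.

{\bf Step 1. $\widehat\Psi$ is quasiconvex with quadratic growth.}
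The growth needs proof only in the second case of (A). There $r^{-2}$ is integrable because $n\ge3$. So cavitation gives $\widehat\Psi(\xi)\le C(1+|\xi|^2)$ whenever $|\det\xi|\ge1$.

We pass to general $\xi$ as follows; compare \cite{AM}. For each $j$ choose a basis $(p_{j,i})_i$ of $\R^n$ with $|p_{j,i}-e_j|\le1/(2n)$. The pyramid $1-\max_i|p_{j,i}\cdot x|$ has gradients $\pm p_{j,i}$. Hence \eqref{e:hatqc} gives
\[
\widehat\Psi(\eta)\le\max_{i,\pm}\widehat\Psi(\eta\pm\lambda e_j\otimes p_{j,i})\qquad\text{for all }\eta\text{ and }\lambda>0.
\]
Using this for $j=1,\dots,n$, we find $\widehat\Psi(\xi)\le\widehat\Psi(\xi+\lambda A)$, where $A$ is within distance $1/2$ of a diagonal matrix with entries $\pm1$. For $\lambda=2(1+|\xi|)$ all singular values of $\xi+\lambda A$ are at least $1$. The quadratic bound follows.

Since $\widehat\Psi$ is locally bounded, \eqref{e:hatqc} applied to simple laminates with a thin boundary layer shows that $\widehat\Psi$ is rank-one convex. It is therefore continuous, and \eqref{e:hatqc} gives quasiconvexity by density.

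{\bf Step 2. $\widehat\Psi$ is regular.}
The functions $\widehat\Psi(t\,\cdot)/t^2$, $t\ge1$, are locally equi-Lipschitz. Their pointwise upper limit $\Phi_*$ as $t\to\infty$ is continuous and $2$-homogeneous, and it is quasiconvex by Fatou's lemma. As in \eqref{e:phiinf} we get $\Phi_*\le\Psi_\infty$, so $\Phi_*\in\calS$. Lemma~\ref{l:minor} and the quasiconvexity of $\Phi_*$ give $\widehat\Psi\ge(1-\delta)\Phi_*-C_\delta$. Hence $\widehat\Psi(t\,\cdot)/t^2\to\Phi_*$ locally uniformly.

{\bf Step 3. Conclusion.}
Let $0\le\omega\in L^\infty(\Omega)$, $u\in W^{1,2}(\Omega;\R^m)$ and $\delta>0$. We claim that there is $y\in W^{1,2}(\Omega;\R^m)$ with $\Psi(\nabla y)\in L^1(\Omega)$ and
\begin{equation}\label{e:fixedeps}
\|y-u\|_{L^2}\le\delta,\qquad\int_\Omega\omega\Psi(\nabla y)\dx\le\int_\Omega\omega\widehat\Psi(\nabla u)\dx+\delta.
\end{equation}
By Step 1 and density, we may assume that $u$ is piecewise affine on a polyhedron containing $\Omega$. On a simplex where $\nabla u=\xi$, take an almost optimal $\varphi$ for $\widehat\Psi(\xi)$. Fill the simplex, up to a null set, with disjoint cubes of side at most $1/j$, and add a rescaled copy of $\varphi$ in each. The resulting maps $y_j$ converge to $u$ in $L^2$. The distribution of $\Psi(\nabla y_j)$ does not depend on $j$. These functions are therefore equi-integrable, and they converge weakly in $L^1$ to $\int_{(0,1)^n}\Psi(\xi+\nabla\varphi)\dx$. This proves \eqref{e:fixedeps}.

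Now take a recovery sequence $(u_\eps,v_\eps)$ for $\widehat\Psi$ from Theorem~\ref{t:CFI}(i). Apply \eqref{e:fixedeps} to $u_\eps$, with $\omega=f_\eps^2(v_\eps)$ and $\delta=\eps$. The volume density associated with $\widehat\Psi$ belongs to $\calW$, so it is at most $W$. The proposition follows.
\end{proof}

\subsection{Diffuse part under (B)}

We assume (B) up to the end of the proof of Proposition~\ref{p:ubB}. For a compact set $\Sigma$ let
\[
\mink(\Sigma):=\limsup_{r\to0}\frac{|\{\dist(\cdot,\Sigma)<r\}|}{2r}.
\]
This quantity is monotone and finitely subadditive. It equals $\calH^{n-1}$ on finite unions of $(n-1)$-simplices.

A pair $(y,\Sigma)$ is \emph{admissible} on a polyhedron $P$ if $\Sigma\subset P$ is compact with $\mink(\Sigma)<\infty$, the map $y:P\to\R^n$ is bounded and locally Lipschitz on $P\setminus\Sigma$, and $\Psi(\nabla y)\in L^\infty(P)$. For Lipschitz $u$ we set
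\begin{multline*}
\calE(u;P):=\sup_{\delta>0}\ \inf\Big\{\int_Ph(\nabla y)\dx:\ (y,\Sigma)\text{ admissible},\\
y=u\text{ on }\partial P\setminus\Sigma,\ \ \mink(\Sigma)+\|y-u\|_{L^2(P)}\le\delta\Big\}.
\end{multline*}
Competitors can be glued, so $\calE(u;\cdot)$ is subadditive on non-overlapping polyhedra. It is invariant under translations, and it scales like a volume under $u\mapsto\lambda u(\cdot/\lambda)$. Also $\calE(u;P)\le\int_Ph(\nabla u)\dx$ whenever $\Psi(\nabla u)$ is bounded.

The next lemma allows us to discard thin tubes and boundary layers.

\begin{lemma}\label{l:discard}
Let $u$ be Lipschitz on $P$. Let $P=P_l\cup N_l\cup E_l$ be decompositions into non-overlapping, possibly empty polyhedra. Let $u_l$ be Lipschitz on $P_l\cup N_l$ and equal to $u$ on $\partial P\cap(P_l\cup N_l)$, with $\sup|u_l-u|\to0$. Assume:
\begin{enumerate}
\item[(a)] $|E_l|+\calH^{n-1}(\partial E_l)\to0$;
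\item[(b)] $N_l$ consists of $O(l^{n-1})$ non-overlapping simplices of the form $x+S/l$, on each of which $\nabla u_l$ is an invertible constant $\xi$, and the pairs $(S,\xi)$ belong to a finite set independent of $l$.
\end{enumerate}
Then $\calE(u;P)\le\liminf_l\calE(u_l;P_l)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. For each pair $(S,\xi)$ apply Lemma~\ref{l:ext} to $\xi x$. Redefine the resulting map as the identity on small cubes around its singular points. By (B1) this gives an admissible pair on $S$ with boundary values $\xi x$ and with $\mink(\Sigma)\le\delta$.

Rescaled copies of these pairs form an admissible pair on $N_l$ with boundary values $u_l$. It satisfies $\mink(\Sigma)\le C\delta$, with $C$ independent of $\delta$ and $l$. Its energy and its uniform distance from $u_l$ are at most $C_\delta/l$.

On $E_l$ we use the identity map, with $\Sigma=\partial E_l$. On $P_l$ we use an almost optimal pair for $\calE(u_l;P_l)$. We glue the three pairs, let $l\to\infty$, and then let $\delta\to0$.
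\end{proof}

\begin{proposition}\label{p:bulk}
If $u$ is nondegenerate and piecewise affine on a polyhedron $P$, then $\calE(u;P)\le\int_PW(\nabla u)\dx$.
\end{proposition}
\begin{proof}
Fix a basis $(b_i)$, on which the constants below may depend, and let $Q:=\{0\le x_i\le1\text{ for all }i\}$. For invertible $\xi$ set
\[
W_0(\xi):=\calE(\xi x;Q)/|Q|\le h(\xi).
\]

{\bf Step 1. Reduction to $W_0\le W$.}
Let $S\in\calT_k$. Let $P_l$ be the union of the lattice cells of side $1/(kl)$ contained in $S$, and let $N_l$ be the rest of $S$. Lemma~\ref{l:discard} gives $\calE(\xi x;S)\le|S|W_0(\xi)$. Therefore
\begin{equation}\label{e:grid}
\calE(u;P)\le\int_PW_0(\nabla u)\dx
\end{equation}
for nondegenerate grid maps on grid polyhedra. Since the basis is arbitrary, it suffices to prove $W_0\le W$.

Suppose that $u=\xi x+\varphi$ is a nondegenerate grid map on $Q$, with $\xi$ invertible and $\varphi=0$ on $\partial Q$. Extend $\varphi$ periodically and apply Lemma~\ref{l:discard} and \eqref{e:grid} to $\xi x+\varphi(lx)/l$. This gives
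\begin{equation}\label{e:gridqc}
|Q|W_0(\xi)\le\int_QW_0(\nabla u)\dx.
\end{equation}

{\bf Step 2. Cavities of codimension two.}
We show that
\begin{equation}\label{e:line}
W_0(\xi)\le C\big(|\xi|+|\cof\xi|^{q/2}\big)\qquad\text{if }|\det\xi|\ge1.
\end{equation}
We work in the coordinates $x_i$, which preserves determinants and changes norms by bounded factors. Write $x=(x',x'')\in\R^2\times\R^{n-2}$, put $d:=\det\xi$, and set
\[
\tau(x''):=\min\Big\{\frac1{2l},\,x_3,\,1-x_3,\dots,x_n,\,1-x_n\Big\}.
\]
For $n=2$ this means $\tau=1/(2l)$. Divide $[0,1]^2$ into $l^2$ equal squares. For the square with center $p$ let $r:=|x'-p|_\infty$. On the column $Q\cap\{0<r\le\tau\}$ define
\[
\gamma(x):=\Big(p+\rho\,\frac{x'-p}r,\ x''\Big),\qquad\rho:=\Big(\tau^2+\frac{r^2-\tau^2}d\Big)^{1/2}.
\]
Set $\gamma(x):=x$ outside the columns. Then $\gamma(x)=x$ on $\partial Q$, and $|\gamma(x)-x|\le C/l$.

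On each two-dimensional section of a column, $\gamma$ is the map of Lemma~\ref{l:cav}. Hence $\det\nabla\gamma=1/d$ and $|\nabla_{x'}\gamma|\le C\tau/r$. Moreover $|\partial_\tau\rho|=\tau(1-1/d)/\rho\le2$, so $|\nabla_{x''}\gamma|\le C$. The matrix $\nabla\gamma$ is block triangular, and its diagonal blocks are a $2\times2$ matrix with determinant $1/d$ and the identity. It follows that
\[
|\nabla\gamma|+|\cof\nabla\gamma|\le C\tau/r .
\]
In the columns $u_l:=\xi\gamma$ has determinant $1$, and (B1) gives
\[
h(\nabla u_l)\le\ell\Psi^{1/2}(\nabla u_l)\le C\big(|\xi|+|\cof\xi|^{q/2}\big)(\tau/r)^{q/2}.
\]
Since $q<4$, the average of $(\tau/r)^{q/2}$ on each section is a finite constant.

Let $E_l$ be the union of the $l^2$ convex sets $Q\cap\{r\le l^{-2}\tau\}$. Each has boundary area $O(l^{-3})$, so (a) holds. Let $P_l$ be the closure of the rest of the columns; there $\Psi(\nabla u_l)$ is bounded. Let $N_l$ be the closure of the complement of the columns in $Q$. This set lies in the lattice cells of side $1/l$ that touch $\partial Q$. After rescaling, it meets these cells in finitely many shapes, and $\nabla u_l=\xi$ on it. So (b) holds, and Lemma~\ref{l:discard} gives \eqref{e:line}.

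{\bf Step 3. $W_0$ is bounded on bounded sets.}
Let $\varphi(x):=\sum_i\dist(x_i,\Z)b_i$. Its finitely many gradients are invertible, with inverses bounded by some $C_0$. Let $\varphi_l$ be the grid map on $\calT_{2l}$ that equals $\varphi(lx)/l$ at the interior nodes of $Q$ and vanishes on $\partial Q$. The gradients of all the $\varphi_l$ belong to a single finite set.

Let $\xi$ be invertible. For each $A$ in that set, $\lambda\mapsto\det(\xi+\lambda A)$ is a nonzero polynomial. So we can choose $\lambda\in[C_0(|\xi|+1),C_0(|\xi|+2)]$ such that all the maps $u_l:=\xi x+\lambda\varphi_l$ are nondegenerate. Let $N_l$ be the union of the simplices in $Q$ that touch $\partial Q$. Outside $N_l$ we have $|\det\nabla u_l|\ge1$ and $|\nabla u_l|\le C(1+|\xi|)$. The claim follows from Lemma~\ref{l:discard}, \eqref{e:grid} and \eqref{e:line}.

{\bf Step 4. $W_0$ has a continuous, quasiconvex extension.}
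Let $\xi,\eta$ be invertible, with $|\xi|,|\eta|\le R$ and $|\xi-\eta|\le1/l$, where $l\ge5$. On $\calT_l$ prescribe the values $\xi x$ at the nodes of $\partial Q$, and $\eta x$ at the nodes with $2/l\le x_i\le1-2/l$ for all $i$. No simplex has nodes of both kinds. By Lemma~\ref{l:generic}(i) we can choose the other values close to $\xi x$ so that the interpolant is nondegenerate, with gradient bounded by $R+C$. Then \eqref{e:gridqc} and Step 3 give
\[
W_0(\xi)\le W_0(\eta)+C_R/l.
\]
Hence $W_0$ extends continuously to $\R^{n\times n}$. By the second part of (B1), $W_0\le h$ everywhere.

Let $\xi$ be invertible. Let $u_l$ be Lipschitz maps on $Q$ that equal $\xi x$ on $\partial Q$ and converge uniformly to $\xi x$. Let $E_l\subset Q$ be grid polyhedra satisfying (a). We claim that
\begin{equation}\label{e:perf}
|Q|W_0(\xi)\le\liminf_{l\to\infty}\int_{Q\setminus E_l}W_0(\nabla u_l)\dx.
\end{equation}
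Indeed, $u_l-\xi x$ is a uniform limit of grid maps vanishing on $\partial Q$, with bounded and a.e.\ convergent gradients. As in Step 3, multiplying them by suitable factors close to $1$ makes their sums with $\xi x$ nondegenerate. So \eqref{e:perf} follows from Lemma~\ref{l:discard}, \eqref{e:grid} and the continuity of $W_0$.

Taking $E_l=\emptyset$ and periodic oscillations gives the quasiconvexity inequality at invertible $\xi$. By continuity it holds at every $\xi$.

{\bf Step 5. $W_0$ has linear growth.}
Let $(a_j)$ and $(p_j)$ be orthonormal bases, and let $\lambda\ge1$. The matrices
\[
\lambda a_1\otimes p_1+\lambda^{-1/(n-1)}\sum_{j\ge2}\pm a_j\otimes p_j
\]
have determinant $\pm1$ and cofactor bounded by $C\lambda^{1/(n-1)}$. By \eqref{e:line}, $q\le2(n-1)$, rank-one convexity and Step 3, we obtain
\begin{equation}\label{e:linLambda}
W_0(A)\le C(1+|A|)\qquad\text{for }A\in\Lambda.
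\end{equation}

Now let $\xi$ be invertible. We construct maps whose gradients lie mostly in $\Lambda$. Write $\{s\}:=s-\lfloor s\rfloor$ and $d_Q(x):=\min_i\big(x_i\wedge(1-x_i)\big)$, and set
\begin{gather*}
\sigma(s,\theta):=\lfloor s\rfloor+\Big(\frac{\{s\}}\theta\wedge1\Big),\qquad
\theta_l(x):=l^{-2}\vee\Big(1-\frac l2d_Q(x)\Big),\\
u_l(x):=\frac1l\sum_{i=1}^n\sigma(lx_i,\theta_l(x))\,\xi b_i .
\end{gather*}
The map $u_l$ is Lipschitz. Since $\sigma(s,1)=s$ and $|\sigma(s,\theta)-s|\le1$, it equals $\xi x$ on $\partial Q$ and converges uniformly to $\xi x$. The gradient of the $i$-th summand lies in $\Lambda$ and is bounded by $C|\xi|/\theta_l$. It vanishes a.e.\ outside the set $R_i$ where $\{lx_i\}<\theta_l$.

Consider one period of a line parallel to $b_i$, parametrized by $s=\{lx_i\}\in[0,1)$. Along it $\theta_l$ is $\frac12$-Lipschitz; let $\theta_0$ be its value at $s=0$. On $R_i$ we then have $s\le2\theta_0$ and $\theta_l\ge\frac23\theta_0$. So $\int_0^1\chi_{R_i}\theta_l^{-1}\dd s\le3$, and consequently
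\begin{equation}\label{e:L1}
\int_Q|\nabla u_l|\dx\le C|\xi|.
\end{equation}

Let $k_l\to\infty$ be integers. Let $E_l$ be the closure of the set of $x\in\inte Q$ such that, for some $i\ne j$,
\[
\{lx_i\},\{lx_j\}<l^{-2},\qquad\text{or}\qquad d_Q(x)<2/l\ \text{ and }\ \{lx_i\},\{lx_j\}<1/k_l .
\]
The first condition describes $O(l^2)$ boxes, each of boundary area $O(l^{-3})$. The second describes $O(l^{n-1})$ boxes, each of boundary area $O(l^{1-n}/k_l)$. Thus $E_l$ is a grid polyhedron satisfying (a).

If an interior point $x$ belongs to $(R_i\cap R_j)\setminus E_l$ with $i\ne j$, then $d_Q(x)<2/l$ and $\theta_l(x)>1/k_l$. Hence $\nabla u_l\in\Lambda$ in $Q\setminus E_l$, except on a set of measure $O(1/l)$ where $|\nabla u_l|\le Ck_l|\xi|$. If $k_l$ grows slowly enough, this set does not contribute to the limit in \eqref{e:perf}. By \eqref{e:linLambda} and \eqref{e:L1} we conclude that $W_0(\xi)\le C(1+|\xi|)$.

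Therefore $W_0\in\calW$, and $W_0\le W$.
\end{proof}

\subsection{Surface part under (B)}

Given $\nu$, we describe sets in orthonormal coordinates parallel to the edges of $Q^\nu$, with $x_n=x\cdot\nu$. The faces of a box orthogonal to $\nu$ are its bottom and top. The other faces form its lateral boundary.

We first turn a scalar profile into one component of a volume-preserving map.

\begin{lemma}\label{l:foliation}
Let $R_0$ be a closed box, and let $w\in W^{1,2}(\inte R_0)$ have trace $0$ on the bottom and $s>0$ on the top. Let $0\le\omega\in L^\infty(R_0)$, let $\Theta:\R^n\to[0,\infty)$ be continuous and positively $2$-homogeneous, and let $\delta\in(0,1)$.

Then there are a polyhedron $Z\subset R_0$, a bounded map $X=(X',X_n):Z\to\R^{n-1}\times\R$, and a finite union $J$ of disjoint compact intervals with $|J|>(1-\delta)s$, such that:
\begin{enumerate}
\item[(i)] $X$ is locally Lipschitz outside a finite subset of $\inte Z$, and $\det\nabla X=1$ a.e. On $\partial Z$ it agrees with a nondegenerate piecewise affine map $X^0:Z\to\R^n$.
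\item[(ii)] $X_n\notin\inte J$ at the points of $\partial Z$ that are not on the lateral boundary of $R_0$.
\item[(iii)] For $\psi\in C_c(\inte J)$, the field $\chi_Z\psi(X_n)\nabla X_n$ is the gradient of a function $w_\psi$ on $R_0$ that equals $0$ on the bottom and $\int_\R\psi$ on the top. Moreover $|w_\psi|\le C\sup|\psi|$, with $C$ independent of $\psi$.
\item[(iv)] $\int_Z\omega\,\Theta(\nabla X_n)\dx\le\int_{R_0}\omega\,\Theta(\nabla w)\dx+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $e:=\delta s/3$, and use the grid generated by the edges of $R_0$. By density in $W^{1,2}$ we may assume that $w$ is a grid function on some $\calT_k$, with $|w|<e$ on the bottom and $|w-s|<e$ on the top. After a small perturbation of the nodal values, no gradient of $w$ is a multiple of one of the finitely many facet normals of the grid. In particular $\nabla w\ne0$.

{\bf Step 1. The case $n=2$.}
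Choose $J\subset(e,s-e)$ containing no nodal value of $w$, with $|J|>s-3e$. Let $I$ be one of its intervals. If $w^{-1}(I)$ meets a triangle, the intersection is a trapezoid. Two of its sides are level lines of $w$ at the endpoints of $I$. The other two, which we call its ends, lie in the relative interiors of edges, and $w$ maps each of them bijectively onto $I$.

An end either lies on the lateral boundary or is shared with exactly one other trapezoid. Thus each component of $w^{-1}(J)$ is either an open chain of trapezoids that starts and stops on the lateral boundary, or a closed chain contained in $\inte R_0$. Let $Z$ be the union of the open chains, and set $X_2:=w$. Then (ii) and (iv) hold.

On a trapezoid, the equation $\det\nabla(X_1,w)=1$ has affine solutions $X_1$, and we may add to them any affine function of $w$. Since $w$ is an affine parameter on each end, we can choose the solutions one after another so that $X_1$ is continuous along each open chain. This gives (i), with $X^0=X$.

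Let $K$ be a closed chain. The Lipschitz function obtained by composing $w$ with a primitive of $\psi\chi_I$, where $I=w(K)$, has gradient $\chi_K\psi(w)\nabla w$ in a neighborhood of $K$. This field vanishes outside $K$, so it is locally a gradient in $R_0$. It is therefore the gradient of a Lipschitz function $w_K$ on $R_0$. Since $\partial R_0$ is connected and disjoint from $K$, we can normalize $w_K=0$ on $\partial R_0$. Then $w_\psi:=\int_0^w\psi-\sum_Kw_K$ satisfies (iii).

{\bf Step 2. The case $n\ge3$.}
Let $Z:=R_0$ and $J:=[e,s-e]$. For each $S\in\calT_k$ in $R_0$ choose a linear map $\zeta_S:\R^n\to\R^{n-1}$ with $\det\nabla(\zeta_S,w)=1$ on $S$. Let $\zeta$ be a grid map on $\calT_{kl}$ that equals $\zeta_S$ at the nodes interior to $S$. Its values at the nodes on the boundaries of the simplices $S$ are free for the moment. Set $X^0:=(\zeta,w)$.

Call a simplex of $\calT_{kl}$ exceptional if it has a free vertex. The exceptional simplices have total volume $O(1/l)$. On all the others $\det\nabla X^0=1$.

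On an exceptional simplex contained in $S$, the determinant is a polynomial in the free values. We check that it is not constant. If all free values are taken from $\zeta_S$, the gradient is $B:=\nabla(\zeta_S,w)$, with determinant $1$. Now add $b\in\R^{n-1}$ to the value at one free vertex. The determinant becomes $1+(b,0)\cdot B^{-T}p$, where $p\ne0$ is normal to the opposite facet. This is constant in $b$ only if $p$ is parallel to $B^Te_n=\nabla w$, which we have excluded.

Choose a ray in the space of free values on which none of the leading homogeneous parts of these finitely many polynomials vanishes. Far enough along it, $|\det\nabla X^0|\ge1$ on all exceptional simplices. Let $X$ be obtained by cavitating $X^0$ on each of them. Then (i) and (ii) hold, and so does (iii) with $w_\psi:=\int_0^{X_n}\psi$.

On an exceptional simplex $S'$, Lemma~\ref{l:cav} gives $|\nabla X_n|\le C|\nabla w|/r$. Here $C$ depends neither on $l$ nor on the free values. Since $n\ge3$, we get $\int_{S'}|\nabla X_n|^2\dx\le C|S'|\,\|\nabla w\|_\infty^2$. Hence (iv) holds for large $l$.
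\end{proof}

\begin{proposition}\label{p:cell}
Let $z\ne0$, $\nu\in S^{n-1}$ and $\delta>0$. There are $L,H>0$, a closed null set $\Sigma$, a function $V\in W^{1,2}_{\rm loc}(\R^n;[0,1])$, and maps $Y_\eps:\R^n\to\R^n$ for $\eps\in(0,1)$, such that:
\begin{enumerate}
\item[(i)] $\Sigma$, $V$ and $Y_\eps(x)-x$ are $L$-periodic in $x_1,\dots,x_{n-1}$;
\item[(ii)] $V=0$ in a neighborhood of $\Sigma$, and $V=1$ for $|x_n|\ge H+2$;
\item[(iii)] $Y_\eps$ is locally Lipschitz outside $\Sigma$, $\eps|Y_\eps(x)-x|$ is uniformly bounded, and $Y_\eps(x)=x+\eps^{-1}z\chi_{\{x_n>0\}}$ for $|x_n|>H$;
\item[(iv)] with $R':=[0,L]^{n-1}$ and $R:=R'\times[-H,H]$,
\[
\limsup_{\eps\to0}\int_R\eps f_\eps^2(V)\Psi(\nabla Y_\eps)\dx+M_1(V;R'\times\R)\le\big(g(z,\nu)+\delta\big)L^{n-1}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to prove (iv) with $C\delta$ in place of $\delta$, for $\delta<1/2$. Write $z=sa$ with $s>0$ and $|a|=1$, and set $\Theta(p):=\Psi_\infty(a\otimes p)$.

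{\bf Step 1. The profile.}
Choose $T>6$ and a pair $(w,V_1)$ whose normalized energy in \eqref{e:scalar} is at most $g(z,\nu)+\delta$. Its boundary values depend only on $x_n$. So we can extend it $T$-periodically in $x_1,\dots,x_{n-1}$, and by constants for $|x_n|\ge T/2$.

Let $H:=T$, let $L\ge H/\delta$ be a multiple of $T$, and let $\eta\in(0,1)$ satisfy $\eta^2H\le\delta$. Apply Lemma~\ref{l:foliation} on $R_0:=R'\times[-T/2,T/2]$ with $\omega:=f^2(V_1\wedge(1-\eta))$. We obtain $Z$, $X$ and $J$ with
\begin{equation}\label{e:profile}
\int_Z\omega\,\Theta(\nabla X_n)\dx+M_1(V_1;R'\times\R)\le(g(z,\nu)+2\delta)L^{n-1}.
\end{equation}
We extend the functions $w_\psi$ to $R$ by their constant values on the bottom and top of $R_0$.

Choose $O\in\SO(n)$ with $Oe_n=a$. By Lemma~\ref{l:generic}(ii) there is a nondegenerate piecewise affine map on $R$ that equals $OX^0$ on $Z$ and the identity on the top and bottom of $R$. We replace it by $OX$ on $Z$, and modify it on the closure of $R\setminus Z$ by Lemma~\ref{l:ext}. The resulting map $Y$ is bounded and locally Lipschitz outside a finite set $\Sigma_0\subset\inte R$. It has determinant $1$ and is the identity on the top and bottom.

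{\bf Step 2. Opening the crack.}
Let $J'\subset\inte J$ be a finite union of compact intervals with $|J'|>(1-\delta)s$, and let $\beta:=\frac12\dist(J',\R\setminus J)$. For $t\ge1$ set
\[
\kappa_t(r):=t^{-1/(n-1)}\vee\Big(1\wedge\frac{\dist(r,J')}\beta\Big),\qquad\psi_t:=\kappa_t^{1-n}-1\in C_c(\inte J).
\]
Then $|\kappa_t'|\le1/\beta$ and $0\le\psi_t\le t-1$. On $J'$ we have $\psi_t=t-1$, while $\psi_t(r)$ stays bounded as $t\to\infty$ for each $r\notin J'$. Thus $t^{-1}\int\psi_t\to|J'|$. By continuity we can choose $t=t(\eps)$ with $\int\psi_t=s/\eps$. Then $\eps t\to s/|J'|\le(1-\delta)^{-1}$ as $\eps\to0$.

On $R$ define
\[
Y_\eps:=Y+w_{\psi_t}\,a+\chi_Z\big(\kappa_t(X_n)-1\big)\,O(X',0).
\]
By Lemma~\ref{l:foliation}(ii), this map is locally Lipschitz away from $\Sigma_0$ and the lateral boundary. It equals $x$ on the bottom and $x+z/\eps$ on the top. We extend it to $\R^n$ as required by (i) and (iii). Let $\Pi$ be the union of the periodic copies of the lateral boundary of $R$. Let $\Sigma$ be the union of $\Pi$ and the periodic copies of $\Sigma_0$. Since $\eps t$ is bounded, (iii) holds.

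In $R\setminus Z$ we have $\nabla Y_\eps=\nabla Y$. In $Z$, with $\tau:=1+\psi_t(X_n)\in[1,t]$, the chain rule gives
\begin{equation}\label{e:gradY}
\nabla Y_\eps=O\Big(\Id+\frac{\kappa_t'(X_n)}\tau(X',0)\otimes e_n\Big)D^{e_n}_\tau\,\nabla X\qquad\text{a.e.}
\end{equation}
All four factors have determinant $1$.

{\bf Step 3. The phase field.}
Set
\[
V_2:=1-\eta\big(1-(|x_n|-H)_+\big)_+,\qquad V_3:=1\wedge(\dist(\cdot,\Pi)-1)_+ .
\]
Their energies $M_1(\cdot\,;R'\times\R)$ are at most $C\eta^2HL^{n-1}$ and $CHL^{n-2}$, respectively. Both are bounded by $C\delta L^{n-1}$.

Points have zero $W^{1,2}$ capacity for $n\ge2$. So there is a periodic Lipschitz function $V_4$ with values in $[0,1]$ that vanishes near $\Sigma_0$, equals $1$ for $|x_n|\ge H$, and satisfies $M_1(V_4;R)\le\delta$.

Let $V:=V_1\wedge V_2\wedge V_3\wedge V_4$. Then (i) and (ii) hold, $f^2(V)\le\omega$ on $R_0$, and
\begin{equation}\label{e:MV}
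M_1(V;R'\times\R)\le M_1(V_1;R'\times\R)+C\delta L^{n-1}.
\end{equation}

{\bf Step 4. The elastic energy.}
The gradient $\nabla Y$ is bounded on $R\cap\{V>0\}$. By (B1) and $f_\eps\le1$, the contribution of $R\setminus Z$ to (iv) is $O(\eps)$.

On $Z\cap\{V>0\}$, formula \eqref{e:gradY} gives $|\nabla Y_\eps|\le C\tau$ and $|\cof\nabla Y_\eps|\le C\tau^{1/(n-1)}$, with $C$ independent of $\eps$. Hence $\Psi(\nabla Y_\eps)\le C\tau^2\le Ct^2$ there.

At points where $X_n\notin J'$, the number $\tau$ stays bounded, so $\Psi(\nabla Y_\eps)/t^2\to0$. At almost every point where $X_n\in J'$, we have $\nabla Y_\eps=D^a_tO\nabla X$. Since $(O\nabla X)^Ta=\nabla X_n$, condition (B2) gives $\Psi(\nabla Y_\eps)/t^2\to\Theta(\nabla X_n)$ there.

Finally $\eps f_\eps^2(V)\le\eps^2\omega$ on $Z$. By dominated convergence,
\[
\limsup_{\eps\to0}\int_R\eps f_\eps^2(V)\Psi(\nabla Y_\eps)\dx\le\frac1{(1-\delta)^2}\int_Z\omega\,\Theta(\nabla X_n)\dx.
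\]
Together with \eqref{e:profile} and \eqref{e:MV}, this proves (iv).
\end{proof}

\subsection{Recovery sequences}

\begin{proposition}\label{p:ubB}
Assume {\rm(B)}. Then $\Gamma(L^1)\text{-}\limsup\calF_\eps\le\calF_0$. For $u\in L^2$ this bound is achieved with $u_\eps\to u$ in $L^2$.
\end{proposition}
\begin{proof}
By Propositions~\ref{p:scalar} and~\ref{p:lb}, $\calF_0$ is the limit functional of a regular density. So Theorem~\ref{t:CFI}(ii),(iii) apply to it. Let $\calF''(u)$ be the upper $\Gamma$-limit of $\calF_\eps$ at $(u,1)$ in $L^2\times L^1$. By Theorem~\ref{t:CFI}(ii) and the lower semicontinuity of upper $\Gamma$-limits, it suffices to show that
\begin{equation}\label{e:goal}
\calF''(u)\le\calF_0(u,1)\qquad\text{for }u\in BV\cap L^\infty(\Omega;\R^n).
\end{equation}

{\bf Step 1. Maps with finitely many flat cracks.}
Let $P\supset\Omega$ be a polyhedron. Consider finitely many disjoint closed boxes $B_i=D_i+[-\sigma,\sigma]\nu_i\subset\inte P$, with edges parallel to those of $Q^{\nu_i}$. Here $D_i$ is an $(n-1)$-dimensional cube orthogonal to $\nu_i$, with center $x^i$. Let $\Gamma_i$ be the lateral boundary of $B_i$, and let $P_0$ be the closure of $P\setminus\bigcup_iB_i$.

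Suppose that $u$ is nondegenerate and piecewise affine on $P_0$, and that
\begin{equation}\label{e:inbox}
u(x)=x+c_i+z_i\chi_{\{(x-x^i)\cdot\nu_i>0\}}\qquad\text{in }\inte B_i,
\end{equation}
with $c_i\in\R^n$ and $z_i\ne0$. Suppose also that $u$ is continuous across the top and bottom of each box. We claim that
\begin{multline}\label{e:simple}
\calF''(u)\le\int_{P_0}W(\nabla u)\dx\\
+\sum_i\Big(g(z_i,\nu_i)\calH^{n-1}(D_i)+h(\Id)|B_i|+C\calH^{n-1}(\Gamma_i)\Big),
\end{multline}
with a universal constant $C$.

Fix $\delta>0$. Proposition~\ref{p:bulk} gives an admissible pair $(y,\Sigma_0)$ on $P_0$ with $y=u$ on $\partial P_0\setminus\Sigma_0$ and
\[
\mink(\Sigma_0)+\|y-u\|_{L^2(P_0)}\le\delta,\qquad\int_{P_0}h(\nabla y)\dx\le\int_{P_0}W(\nabla u)\dx+\delta.
\]
Set $y:=u$ in the boxes and $\Sigma:=\Sigma_0\cup\bigcup_i\Gamma_i$. The function
\[
v_\eps^\Sigma:=1\wedge\big(\eps^{-1}\dist(\cdot,\Sigma)-1\big)_+
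\]
vanishes near $\Sigma$ and satisfies $\limsup_\eps M_\eps(v_\eps^\Sigma;P)\le C\mink(\Sigma)$.

The diffuse damage is chosen as in \cite[Theorem~5.2]{CFI24}. For $p\ge0$, the minimum of $(1\wedge\ell^2\theta^{-2})p+\theta^2/4$ over $\theta\ge0$ equals $p\wedge\ell p^{1/2}$. It is attained at $\theta=0$ or at $\theta^2=2\ell p^{1/2}$. Since $\Psi(\nabla y)$ is bounded, mollifying a pointwise minimizer gives a smooth bounded function $\theta\ge0$ with
\[
\int_P\Big((1\wedge\ell^2\theta^{-2})\Psi(\nabla y)+\frac{\theta^2}4\Big)\dx\le\int_Ph(\nabla y)\dx+\delta.
\]
For $v_\eps^0:=1-\eps^{1/2}\theta$ and small $\eps$, we have $f_\eps(v_\eps^0)\le1\wedge\ell/\theta$. Moreover $M_\eps(v^0_\eps;P)\to\int_P\theta^2/4\dx$.

Apply Proposition~\ref{p:cell} to each $(z_i,\nu_i)$, obtaining $L_i$, $H_i$, $V^i$ and $Y^i_\eps$. In $B_i$ set
\[
y_\eps(x):=x^i+c_i+\eps Y^i_\eps\Big(\frac{x-x^i}\eps\Big),\qquad v^i_\eps(x):=V^i\Big(\frac{x-x^i}\eps\Big).
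\]
Put $y_\eps:=y$ outside the boxes and $v^i_\eps:=1$ outside $B_i$. Let $v_\eps$ be the minimum of $v_\eps^\Sigma$, $v_\eps^0$ and all the $v_\eps^i$. For small $\eps$ it belongs to $W^{1,2}$, because $v_\eps^\Sigma=0$ near each $\Gamma_i$. It converges to $1$ in $L^1$.

The maps $y_\eps$ are uniformly bounded. They differ from $y$ only in the layers $B_i\cap\{|(x-x^i)\cdot\nu_i|\le\eps H_i\}$. Each $y_\eps$ is locally Lipschitz outside a compact null set, in a neighborhood of which $v_\eps=0$. Multiplying by a cut-off function, we obtain $u_\eps\in W^{1,2}(\Omega;\R^n)$ with $u_\eps=y_\eps$ on $\{v_\eps>0\}$ and $u_\eps\to y$ in $L^2$.

We estimate the elastic energy using $v_\eps\le v_\eps^i$ in the layers and $v_\eps\le v_\eps^0$ elsewhere. The set $D_i$ meets $(1+o(1))\calH^{n-1}(D_i)/(\eps L_i)^{n-1}$ periodicity cells. Each cell contributes at most $\eps^{n-1}$ times the energy in Proposition~\ref{p:cell}(iv). Hence $\calF''(y)$ is bounded by the right-hand side of \eqref{e:simple} plus $O(\delta)$. Letting $\delta\to0$ proves \eqref{e:simple}.

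{\bf Step 2. Flattening the jump set.}
Let $u\in BV\cap L^\infty(\Omega;\R^n)$. Extend it to a bounded $BV$ map on $\R^n$ with $|Du|(\partial\Omega)=0$, see \cite[Proposition~3.21]{AFP}. From now on $C$ may depend on $u$.

For $x\in J_u$, let $u_x$ be the map equal to $u^\pm(x)$ on the two sides of the tangent plane at $x$. Let $Q_r(x)$ be the closure of $x+rQ^{\nu_u(x)}$. For $\calH^{n-1}$-a.e.\ $x\in J_u$, as $r\to0$,
\begin{gather*}
r^{-n}\int_{Q_r(x)}|u-u_x|\,\dd y\to0,\qquad r^{1-n}|Du|(Q_r(x))\to|[u](x)|,\\
r^{1-n}\int_{J_u\cap Q_r(x)}g([u],\nu_u)\,\dd\calH^{n-1}\to g([u](x),\nu_u(x)).
\end{gather*}
Fix $\delta\in(0,1/4)$. Morse's covering theorem \cite[Theorem~5.51]{AFP} gives finitely many disjoint cubes $Q_i=Q_{r_i}(x^i)\subset\Omega$ with
\[
\sum_i|Q_i|\le\delta,\qquad|Du|\Big(J_u\cap\Omega\setminus\bigcup_iQ_i\Big)\le\delta.
\]
Write $z_i:=[u](x^i)$, $\nu_i:=\nu_u(x^i)$ and $Q_i':=Q_{(1-\delta)r_i}(x^i)$. By the limits above we may also require that
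\begin{gather*}
\int_{Q_i}|u-u_{x^i}|\dx\le\delta^2|z_i|r_i^n,\qquad|Du|(Q_i\setminus Q_i')\le n\delta|z_i|r_i^{n-1},\\
|z_i|r_i^{n-1}\le2|Du|(Q_i),\qquad g(z_i,\nu_i)r_i^{n-1}\le(1+\delta)\int_{J_u\cap Q_i}g([u],\nu_u)\,\dd\calH^{n-1}.
\end{gather*}

Take cut-off functions $\zeta_i\in C_c^\infty(\inte Q_i;[0,1])$ with $\zeta_i=1$ on $Q_i'$ and $|\nabla\zeta_i|\le C/(\delta r_i)$. Define
\[
\hat u(x):=\zeta_i(x)\big(u_{x^i}(x)+x-x^i\big)+(1-\zeta_i(x))u(x)\qquad\text{in }Q_i,
\]
and $\hat u:=u$ elsewhere. Then $\|\hat u-u\|_{L^2}^2\le C\delta$, and $\hat u$ has the form \eqref{e:inbox} in $Q_i'$.

Let $D_i$ be the central section of $Q_{(1-2\delta)r_i}(x^i)$ orthogonal to $\nu_i$. The product rule gives
\[
|D\hat u|(Q_i\setminus D_i)\le C\delta|z_i|r_i^{n-1}+C|Q_i|,
\]
and the sum of these terms is at most $C\delta$. Let $\lambda$ be the measure $W^\infty(\dd D^s\hat u)$. Since $W$ has linear growth and $|D\hat u|(\partial\Omega)=0$, we can choose a polyhedron $P$ with $\overline\Omega\subset\inte P$ and
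\begin{multline}\label{e:hatu}
\int_PW(\nabla\hat u)\dx+\lambda\Big(P\setminus\bigcup_iD_i\Big)+\sum_ig(z_i,\nu_i)\calH^{n-1}(D_i)\\
\le\calF_0(u,1)+C\delta.
\end{multline}

{\bf Step 3. Smoothing.}
Let $\varrho_\sigma\ge0$ be a radial mollifier supported in the ball of radius $\sigma$, and set $u^\sigma:=\varrho_\sigma*\hat u$. By \cite{Alb}, the polar of $D^s\hat u$ takes values in $\Lambda$. Approximating it by simple $\Lambda$-valued functions and iterating \eqref{e:Wsub}, we obtain the pointwise bound
\[
W(\nabla u^\sigma)\le W(\varrho_\sigma*\nabla\hat u)+\varrho_\sigma*\lambda.
\]
Define $B_i$ and $P_0$ as in Step 1, with this $\sigma$. For small $\sigma$, the function $\varrho_\sigma*\chi_{P_0}$ vanishes at any given point outside $P$, and at any given point in the relative interior of a $D_i$. The relative boundaries of the $D_i$ are $\lambda$-null. Therefore
\begin{equation}\label{e:moll}
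\limsup_{\sigma\to0}\int_{P_0}W(\nabla u^\sigma)\dx\le\int_PW(\nabla\hat u)\dx+\lambda\Big(P\setminus\bigcup_iD_i\Big).
\end{equation}

For small $\sigma$, on the top and on the bottom of each $B_i$ the map $u^\sigma$ equals $\hat u$ and is a translation. By interpolation and Lemma~\ref{l:generic}(ii), $u^\sigma$ is the limit in $W^{1,\infty}(\inte P_0)$ of nondegenerate piecewise affine maps with the same values on these faces. Extended by $\hat u$ in the boxes, they satisfy the assumptions of Step 1.

We pass to the limit in \eqref{e:simple}, first along these maps and then as $\sigma\to0$. Since $|B_i|+\calH^{n-1}(\Gamma_i)\to0$, the estimates \eqref{e:hatu} and \eqref{e:moll} give $\calF''(\hat u)\le\calF_0(u,1)+C\delta$. Letting $\delta\to0$ proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:W} gives $W\in\calW$. We use Proposition~\ref{p:ubA} in case (A), and Propositions~\ref{p:scalar} and~\ref{p:ubB} in case (B). Together with Proposition~\ref{p:lb}, they provide $\Phi_*\in\calS$ such that
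\[
\calF_0^\Phi\le\Gamma(L^1)\text{-}\liminf_{\eps\to0}\calF_\eps\le\Gamma(L^1)\text{-}\limsup_{\eps\to0}\calF_\eps\le\calF_0^{\Phi_*}\qquad\text{for all }\Phi\in\calS.
\]
Evaluating at $u=z\chi_{\{(x-x_0)\cdot\nu>0\}}$ with $x_0\in\Omega$ shows that $g_\Phi\le g_{\Phi_*}$. Hence $g=g_{\Phi_*}$, and the choice $\Phi=\Phi_*$ gives the $\Gamma$-convergence. The statement on $L^2$ recovery sequences is part of Propositions~\ref{p:ubA} and~\ref{p:ubB}.
\end{proof}

\section{Compactness and convergence of minimizers}\label{s:min}

By Proposition~\ref{p:lb}, $\Psi$ has a regular minorant. Hence the compactness statement of Theorem~\ref{t:CFI}(iv) remains valid under the hypotheses of Theorem~\ref{t:main}. Given $w\in L^2(\Omega;\R^m)$, set
\[
\calG_\eps(u,v):=\calF_\eps(u,v)+\int_\Omega|u-w|^2\dx\qquad\text{for }\eps\ge0.
\]

\begin{corollary}
Under the hypotheses of Theorem~\ref{t:main}, $\inf\calG_\eps\to\min\calG_0$ as $\eps\to0$. If $\calG_\eps(u_\eps,v_\eps)-\inf\calG_\eps\to0$, then a subsequence of $(u_\eps,v_\eps)$ converges in $L^2\times L^1$ to a minimizer of $\calG_0$.
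\end{corollary}
\begin{proof}
The $L^2$ recovery sequences give $\limsup_\eps\inf\calG_\eps\le\inf\calG_0<\infty$. Thus $u_\eps$ is bounded in $L^2$. By compactness, every subsequence has a further subsequence along which $(u_\eps,v_\eps)$ converges to some $(u,1)$ a.e., and hence in $L^1$. The lower bound and Fatou's lemma give $\calG_0(u,1)\le\liminf_\eps\calG_\eps(u_\eps,v_\eps)$.

So $(u,1)$ is a minimizer, and the infima converge. Each of the two terms of $\calG_\eps(u_\eps,v_\eps)$ must then converge separately. In particular $\|u_\eps-w\|_{L^2}\to\|u-w\|_{L^2}$, which implies $u_\eps\to u$ in $L^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alb} G.~Alberti. Rank one property for derivatives of functions with bounded variation. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993).
\bibitem{ACF} R.~Alessi, F.~Colasanto, M.~Focardi. Phase-field modelling of cohesive fracture. Part I: $\Gamma$-convergence results. arXiv:2507.12169.
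\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{AT} L.~Ambrosio, V.~M.~Tortorelli. Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence. \emph{Comm. Pure Appl. Math.} 43 (1990).
\bibitem{AM} O.~Anza Hafsa, J.-P.~Mandallena. Relaxation and 3d-2d passage with determinant type constraints: an outline. arXiv:0906.5262.
\bibitem{Ball77} J.~M.~Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 63 (1977).
\bibitem{Ball82} J.~M.~Ball. Discontinuous equilibrium solutions and cavitation in nonlinear elasticity. \emph{Philos. Trans. Roy. Soc. London Ser. A} 306 (1982).
\bibitem{BM} J.~M.~Ball, F.~Murat. $W^{1,p}$-quasiconvexity and variational problems for multiple integrals. \emph{J. Funct. Anal.} 58 (1984).
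\bibitem{Col} F.~Colasanto. Phase-field approximation of vectorial cohesive models. arXiv:2610.06206.
\bibitem{CD} S.~Conti, G.~Dolzmann. On the theory of relaxation in nonlinear elasticity with constraints on the determinant. \emph{Arch. Ration. Mech. Anal.} 217 (2015).
\bibitem{CFI16} S.~Conti, M.~Focardi, F.~Iurlano. Phase field approximation of cohesive fracture models. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
\bibitem{CFI24} S.~Conti, M.~Focardi, F.~Iurlano. Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy. \emph{Arch. Ration. Mech. Anal.} 248 (2024). Statements are numbered as in arXiv:2205.06541.
\bibitem{CFI25} S.~Conti, M.~Focardi, F.~Iurlano. Superlinear free-discontinuity models: relaxation and phase-field approximation. arXiv:2505.00852.
\bibitem{FF} H.~Federer, W.~H.~Fleming. Normal and integral currents. \emph{Ann. of Math.} 72 (1960).
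\bibitem{Fon} I.~Fonseca. The lower quasiconvex envelope of the stored energy function for an elastic crystal. \emph{J. Math. Pures Appl.} 67 (1988).
\bibitem{HMX} D.~Henao, C.~Mora-Corral, X.~Xu. $\Gamma$-convergence approximation of fracture and cavitation in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 216 (2015).
\bibitem{KRW} K.~Koumatos, F.~Rindler, E.~Wiedemann. Differential inclusions and Young measures involving prescribed Jacobians. \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{Kri} J.~Kristensen. Lower semicontinuity in spaces of weakly differentiable functions. \emph{Math. Ann.} 313 (1999).
\bibitem{MR} N.~P.~Melillo, D.~Reggiani. Fractured membranes under determinant constraints: the case of cohesive surface energies. arXiv:2603.22265.
\end{thebibliography}

\end{document}
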